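\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\begin{document}

\title{ON THE NONPERTURBATIVE LIMITS TO THE SCATTERING OF COSMIC RAY ELECTRONS OFF THE HYPERCOLOR DARK MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Scattering of cosmic ray electrons off both Dark Matter components of the vectorlike hypercolor model is treated to all orders in the hypercolor interaction. An exact sum rule is found that links the hyperpion and the hyperbaryon. In the limit of many hypercolors, their inclusive charged-current cross sections add up to less than $2G_F^2M_W^2/\pi=0.218$~nb at every energy and reach this value asymptotically. For any number of hypercolors and masses above 600~GeV, electroweak precision data confine the quasielastic hyperpion cross section to 0.1--1~nb at all energies above 100~GeV. It rises with energy, contrary to the published tree-level result. The weakening of the spectrum of diffusing electrons is bounded, with an optimal constant, by the gravitational potential of the Dark Matter, however it is clumped. For Galactic parameters these processes weaken the spectrum by less than $5\times10^{-8}$.
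\end{abstract}

\ccode{PACS numbers: 95.35.+d, 12.60.Nz, 11.55.Hx}

\section{Introduction}

The Dark Matter (DM) is still known only through gravity. Collider, underground and astrophysical searches have not established any other interaction, so every additional probe deserves a quantitative test. Cosmic rays offer one such probe. They cross the Galactic halo for a long time, and collisions with the DM could distort their spectra or create secondary particles\cite{Profumo,CNB}.

Beylin, Bezuglov, Kuksa, Tretyakov and Yagozinskaya\cite{B18} applied this idea to the minimal vectorlike hypercolor model\cite{B17}. Its DM consists of a neutral hyperpion (H-pion) $\tilde\pi^0$ and a hyperbaryon (H-baryon) $B^0$. They calculated $e\tilde\pi^0\to\nu_e\tilde\pi^-$ at tree level for a pointlike H-pion and obtained a cross section falling from $O(10)$~nb to $O(0.1)$~nb between 100 and 1000~GeV. They also predicted that the reaction weakens the high-energy part of the electron spectrum.

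Later work\cite{B20,BK} added the reaction $eB^0\to\nu_eW^-B^0$, argued that scalar exchanges dominate it, and found small secondary neutrino fluxes. Two questions were left open in Ref.~\refcite{BK}. One is the production of excited H-hadrons, which seemed to require their masses and widths. The other is a possible enhancement by dense DM clumps.

Here we drop the pointlike approximation and address both questions without a model of the H-hadron spectrum or of the halo. The tools are classical: the Adler sum rule\cite{Adler}, the expansion in the inverse number of colors\cite{tHooft,Lovelace}, the unitarity bounds of Meiman and Okubo\cite{Okubo}, and estimates of heat kernels by Newtonian potentials\cite{BDS}. Their consequences for this problem are, to our knowledge, new. The main ones are the two-component sum rule (\ref{sumrule}), the optimal inclusive limit (\ref{ceiling}), the limits (\ref{band}) and (\ref{uniform}) from precision data, and the limit (\ref{weak}) on the weakening.

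Section 2 fixes the model and the assumptions. The sum rule is derived in Section 3, and quasielastic scattering off H-pions is analyzed in Section 4. Section 5 deals with neutral-current and scalar exchanges, and Section 6 with the electron spectrum. The Conclusions collect the results and their range of validity.

\section{Minimal vectorlike model and its symmetry}

The model contains one Dirac doublet of H-quarks $(U,D)$ with zero hypercharge, so their electric charges are $\pm1/2$. They belong to the fundamental representation of the hypercolor group $Sp(N)$ with even $N$. The minimal case\cite{B18} is $Sp(2)=SU(2)$, and larger $N$ are included in Ref.~\refcite{BK}. The electroweak bosons couple to the conserved vector isospin currents $J^k_\mu$:
\begin{equation}
L=\frac{g}{\sqrt2}\left(W^{-\mu}J^-_\mu+\text{h.c.}\right)+g\,(c_WZ^\mu+s_WA^\mu)J^3_\mu,
\qquad J^-_\mu=J^1_\mu-iJ^2_\mu=\bar D\gamma_\mu U .
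\end{equation}

The global symmetry $SU(4)$ is broken to $Sp(4)$, which acts on H-hadrons as $SO(5)$. This is an exact symmetry of the strong sector, including the H-quark mass. Denote its currents by $J^{ab}=-J^{ba}$, with $a,b=1,\dots,5$. Then $(J^1,J^2,J^3)=(J^{23},J^{31},J^{12})$. The pseudo-Nambu--Goldstone (pNG) bosons form a five-vector $|c\rangle$ of common mass $m$:
\begin{equation}
|\tilde\pi^\pm\rangle=\frac{|1\rangle\pm i|2\rangle}{\sqrt2},\qquad
|\tilde\pi^0\rangle=|3\rangle,\qquad
|B^0\rangle,\ |\bar B^0\rangle=\frac{|4\rangle\pm i|5\rangle}{\sqrt2}.
\end{equation}
The relic density analysis\cite{B18,BK} favors $m\approx600$--$1200$~GeV. All numbers below refer to $m\ge600$~GeV.

We work at the leading order in the electroweak couplings and to all orders in the hypercolor coupling. Mass splittings among the pNG states are electroweak corrections and are therefore omitted. The small mixing of the Higgs boson with the singlet $\tilde\sigma$ enters only in Section 5.

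We assume that every H-hadron which is neither a pNG boson nor an $SO(5)$ singlet is heavier than $2m$. This expresses the usual hierarchy between explicit and dynamical symmetry breaking. The H-pion form factor is defined, up to a phase, by
\begin{equation}\label{ff}
\langle\tilde\pi^-(p')|J^-_\mu|\tilde\pi^0(p)\rangle=\sqrt2\,(p+p')_\mu F(t),\qquad t=(p'-p)^2,\qquad F(0)=1 .
\end{equation}
We take it to have the standard properties: it is real analytic and polynomially bounded in the plane cut along $t\ge4m^2$.

\section{Two-component Dark Matter and the sum rule}

Consider an unpolarized electron of energy $E\gg m_e$ and a pNG target $h$ at rest. Let $q$ be the momentum transfer, $Q^2=-q^2$, $\nu=q^0$ and $y=\nu/E$. The sum over all H-hadronic final states $X$ defines two structure functions:
\begin{align}
W^h_{\mu\nu}&=\frac1{2m}\sum_X(2\pi)^3\delta^4(p+q-p_X)\langle h|J^{-\dagger}_\mu|X\rangle\langle X|J^-_\nu|h\rangle\notag\\
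&=\Big(-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}\Big)W^h_1+\frac{\hat p_\mu\hat p_\nu}{m^2}W^h_2,
\qquad \hat p=p-\frac{p\cdot q}{q^2}\,q .
\end{align}
There is no parity-odd term because the current is purely vector. The cross section of $eh\to\nu_eX$ has the standard form
\begin{equation}\label{incl}
\frac{d\sigma_h}{dQ^2d\nu}=\frac{\sigma_\infty}{2}\frac{M_W^2}{(Q^2+M_W^2)^2}
\left[\Big(1-y-\frac{Q^2}{4E^2}\Big)W^h_2+\frac{Q^2}{2E^2}W^h_1\right],
\end{equation}
where
\begin{equation}
\sigma_\infty=\frac{g^4}{16\pi M_W^2}=\frac{2G_F^2M_W^2}{\pi}=0.218\ \text{nb}.
\end{equation}
The final mass is at least $m$, so $Q^2\le2m\nu$. Together with $Q^2\le4E(E-\nu)$ this gives
\begin{equation}\label{z}
x\equiv\frac{Q^2}{M_W^2}\le z\equiv\frac{4mE^2}{(m+2E)M_W^2}.
\end{equation}

First we relate the two DM components. Consider the same tensor for a single Hermitian current $J^{ab}$ and a real target $|c\rangle$. Signed permutations of the axes with determinant $+1$ show that it takes only two values. We call them $W^\parallel$ when $c\in\{a,b\}$ and $W^\perp$ otherwise.

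The transformation $\text{diag}(-1,1,1,-1,1)$ preserves $J^{23}$, reverses $J^{31}$ and maps each $|c\rangle$ to $\pm|c\rangle$. Hence the two terms of $J^-=J^{23}-iJ^{31}$ do not interfere on these targets. The charged-current tensor therefore equals $W^\parallel+W^\perp$ for $c=1,2$, it equals $2W^\parallel$ for $c=3$, and it equals $2W^\perp$ for $c=4,5$.

The sum over $\tilde\pi^\pm$ is the trace over $c=1,2$, and the sum over $B^0,\bar B^0$ is the trace over $c=4,5$. Moreover, the hyper-$G$-parity $\text{diag}(-1,-1,-1,1,-1)$ preserves $J^k$ and exchanges $B^0$ with $\bar B^0$, so these two scatter identically. We get
\begin{equation}\label{identity}
W^{\tilde\pi^0}=2W^\parallel,\qquad W^B=2W^\perp,\qquad
W^{\tilde\pi^0}+W^B=W^{\tilde\pi^+}+W^{\tilde\pi^-}.
\end{equation}

Next we use the Adler sum rule for vector currents\cite{Adler}, which rests on the local current algebra and an unsubtracted dispersion relation. It states that, at any fixed $Q^2$, the difference between $W_2$ for $J^-$ and $W_2$ for $J^{-\dagger}$ integrates over $\nu$ to twice the third component of the target isospin. Take the target $\tilde\pi^+$. An isospin rotation turns $J^{-\dagger}$ acting on $\tilde\pi^+$ into $J^-$ acting on $\tilde\pi^-$. Thus $\int d\nu\,(W_2^{\tilde\pi^+}-W_2^{\tilde\pi^-})=2$, and (\ref{identity}) gives
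\begin{equation}\label{sumrule}
\int_0^\infty d\nu\left(W_2^{\tilde\pi^0}+W_2^B-2W_2^{\tilde\pi^-}\right)=2
\qquad\text{for all }Q^2\text{ and all }N.
\end{equation}
As a check, the quasielastic term following from (\ref{ff}) is
\begin{equation}\label{elastic}
W_2^{\tilde\pi^0}=2F^2(-Q^2)\,\delta(\nu-Q^2/2m),\qquad W_1^{\tilde\pi^0}=0,
\end{equation}
and it saturates (\ref{sumrule}) at $Q^2\to0$.

The last term in (\ref{sumrule}) involves only final states of charge $-2$, which need at least four H-quarks. In the planar limit, $N\to\infty$ at fixed masses and energies, the final states are single H-hadrons made of two H-quarks\cite{tHooft,Lovelace}. This term then vanishes. As usual for sum rules at large $N$,\cite{Beane} we apply (\ref{sumrule}) order by order in $1/N$ and obtain
\begin{equation}\label{planar}
\int d\nu\left(W_2^{\tilde\pi^0}+W_2^B\right)=2,\qquad
\int d\nu\,W_2^B\le2\left[1-F^2(-Q^2)\right].
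\end{equation}
The inequality follows from the equality, from (\ref{elastic}) and from $W_2\ge0$. So the two components share a fixed total strength. What the quasielastic channel loses through the form factor reappears in excitations of the H-pion and the H-baryon.

It remains to control $W_1$. Positivity for transverse and longitudinal currents means $0\le W_1\le(1+\nu^2/Q^2)W_2$. The square bracket in (\ref{incl}) is therefore at most
\begin{equation}\label{bracket}
\Big(1-y+\frac{y^2}2+\frac{Q^2}{4E^2}\Big)W_2
\le\Big(1-\frac y2+\frac{my}{2E}\Big)W_2\le W_2\qquad(E\ge m).
\end{equation}
In the planar limit an inelastic final state has mass above $2m$, which requires $\nu>3m/2$. For $E<m$ only (\ref{elastic}) contributes, and the bracket is again at most $W_2$.

Now we integrate (\ref{incl}) with the help of (\ref{z}) and (\ref{planar}). At fixed $\nu$ and $Q^2$ the bracket tends to $W_2$ as $E\to\infty$, so dominated convergence also gives the asymptotic value. In the planar limit,
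\begin{equation}\label{ceiling}
\sigma_{\tilde\pi^0}(E)+\sigma_B(E)\le\sigma_\infty\frac{z}{1+z},\qquad
\lim_{E\to\infty}\left[\sigma_{\tilde\pi^0}(E)+\sigma_B(E)\right]=\sigma_\infty .
\end{equation}
All excited H-hadrons are included here, whatever their masses and couplings. The second relation shows that the constant $\sigma_\infty$ cannot be lowered. In the same way, the H-baryon alone obeys $\sigma_B\le\sigma_\infty\int_0^zdx\,(1-F^2)/(1+x)^2$.

\section{The quasielastic scattering off composite H-pions}

In this section $N$ is arbitrary, so the results apply directly to the minimal model. Inserting (\ref{elastic}) into (\ref{incl}), we find for $e\tilde\pi^0\to\nu_e\tilde\pi^-$
\begin{equation}\label{qe}
\sigma_{\rm qe}(E)=\sigma_\infty\int_0^z\frac{dx}{(1+x)^2}\Big(1-\frac xz\Big)F^2(-xM_W^2).
\end{equation}
If no singlet H-hadron is lighter than $m$, this is the only charged-current channel open below $E=3m/2$ for either component. Since $z$ grows with $E$, the cross section increases with energy for every form factor. For $F=1$ it is
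\begin{equation}\label{point}
\sigma_{\rm pt}=\sigma_\infty\left[1-\frac{\ln(1+z)}z\right].
\end{equation}
Saturation at a value of order $G_F^2M_W^2$ is familiar for elementary multiplets\cite{CST}.

The falling cross section of Refs.~\refcite{B18,BK} can be traced to one factor. With $E'=E-\nu$, $|dQ^2/d\cos\theta|=2E'^2$ and $\alpha_W=g^2/4\pi$, the pointlike angular distribution is
\begin{equation}
\frac{d\sigma_{\rm pt}}{d\cos\theta}=\frac{\pi\alpha_W^2E^2(1+\cos\theta)}{(Q^2+M_W^2)^2}\Big(\frac{E'}E\Big)^3 .
\end{equation}
The expression in Ref.~\refcite{B18}, with its coupling read as $\alpha_W$, has $m|\mathbf q|/E^2$ in place of the recoil factor $(E'/E)^3$. It diverges for a static target, $m\to\infty$, where the Mott form must be recovered.

Now we show that existing data limit the effect of compositeness. Define
\begin{equation}
i\int d^4x\,e^{iqx}\langle0|TJ^3_\mu(x)J^3_\nu(0)|0\rangle=(q_\mu q_\nu-q^2g_{\mu\nu})\Pi(q^2).
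\end{equation}
The hypercolor contribution to the oblique parameter $W$ of Ref.~\refcite{BPRS}, denoted here by $\widehat W$, is
\begin{equation}
\widehat W=g^2M_W^2\Pi'(0)=\frac{g^2M_W^2}{\pi}\int_{4m^2}^\infty\frac{dt}{t^2}\,\text{Im}\,\Pi(t).
\end{equation}
The global fit with a light Higgs boson\cite{BPRS} gives $(-0.4\pm0.8)\times10^{-3}$, so we take $\widehat W\le1.2\times10^{-3}$ at two standard deviations. We use this LEP result because its energies lie well below $2m$.

The parameter $\widehat W$ has been used to constrain specific dark vector mesons\cite{Abe}. Here it supplies the input for the Meiman--Okubo method\cite{Okubo}, much as the muon magnetic moment does for the ordinary pion\cite{Abbas}.

Every intermediate state contributes positively to $\text{Im}\,\Pi$. The state $\tilde\pi^+\tilde\pi^-$ contributes $\beta^3|F|^2/48\pi$, where $\beta^2=1-4m^2/t$. In terms of the norm $\|f\|^2=M_W^2\int_{4m^2}^\infty\beta^3|f|^2dt/t^2$, we have $\|F\|^2\le48\pi^2\widehat W/g^2$ and $\|1\|^2=M_W^2/10m^2$. With $g^2=0.426$, the triangle inequality gives
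\begin{equation}\label{eta}
\|F-1\|\le\eta\equiv\frac{\pi\sqrt{48\widehat W}}{g}+\frac{M_W}{\sqrt{10}\,m}\le1.2 .
\end{equation}

The variable $u=\sqrt{1-t/4m^2}$ maps the cut plane onto $\text{Re}\,u>0$. The function
\begin{equation}
k(u)=\frac{u^2\,(F-1)}{(u-1)(1+u)^{5/2}}
\end{equation}
is analytic there, because $F(0)=1$ removes the pole at $u=1$. On the cut we have $u=i\omega$ and $\beta^3dt/t^2=\omega^4(1+\omega^2)^{-7/2}d\omega/2m^2$. Consequently,
\begin{equation}
\int_{-\infty}^\infty|k(i\omega)|^2d\omega=\frac{4m^2}{M_W^2}\|F-1\|^2 .
\end{equation}
Being polynomially bounded with square-integrable boundary values, $k$ belongs to the Hardy space of the half-plane. By the Paley--Wiener theorem, $k(u)=\int_0^\infty e^{-u\tau}\varphi(\tau)d\tau$ with
\begin{equation}
I\equiv\int_0^\infty\varphi^2d\tau=\frac1{2\pi}\int_{-\infty}^\infty|k(i\omega)|^2d\omega\le\frac{2m^2\eta^2}{\pi M_W^2}.
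\end{equation}
For real $u$, the Cauchy--Schwarz inequality and Hilbert's inequality\cite{HLP} give, respectively,
\begin{equation}\label{two}
k^2(u)\le\frac I{2u},\qquad
\int_0^\infty k^2du=\int_0^\infty\!\!\int_0^\infty\frac{\varphi(\tau)\varphi(\tau')}{\tau+\tau'}\,d\tau\,d\tau'\le\pi I .
\end{equation}

In the scattering region $u\ge1$ and $Q^2=4m^2(u^2-1)$, so that
\begin{equation}\label{Fk}
(F-1)^2=\frac{Q^4}{16m^4}\Big(1+\frac1u\Big)^3\frac{k^2(u)}u .
\end{equation}
The first inequality in (\ref{two}), together with $(1+1/u)^3\le8$, yields
\begin{equation}\label{Fbound}
|F(-Q^2)-1|\le\frac{a\,x}{\sqrt{1+Q^2/4m^2}}\le a\,x,\qquad
a=\frac{\eta M_W}{\sqrt{2\pi}\,m}\le0.0642 .
\end{equation}
We substitute $F^2=1+2(F-1)+(F-1)^2$ into (\ref{qe}), and use $x^2/(1+x)^2\le1$ in the last term. This results in the two-sided limit
\begin{equation}\label{band}
-2aR(z)\le\frac{\sigma_{\rm qe}-\sigma_{\rm pt}}{\sigma_\infty}\le2aR(z)+\frac{a^2z}2,\qquad
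R(z)=\Big(1+\frac2z\Big)\ln(1+z)-2 .
\end{equation}
Table~\ref{tab} evaluates it for $\eta=1.2$. In particular, $O(10)$~nb at 100~GeV is excluded for every admissible form factor.

\begin{table}[h]
\tbl{Cross section of $e\tilde\pi^0\to\nu_e\tilde\pi^-$ from Eqs.~(\ref{point}) and (\ref{band}).}
{\begin{tabular}{@{}cccc@{}}
\hline
$m$, GeV & $E$, GeV & pointlike, nb & composite, nb\\
\hline
600 & 100 & 0.137 & 0.123--0.153\\
600 & 1000 & 0.210 & 0.125--0.360\\
1200 & 100 & 0.142 & 0.134--0.151\\
1200 & 1000 & 0.213 & 0.163--0.288\\
\hline
\end{tabular}\label{tab}}
\end{table}

The upper limit in (\ref{band}) deteriorates at large $z$, but Hilbert's inequality provides one that does not depend on energy. By (\ref{Fk}),
\begin{align}
\int_0^\infty\frac{(F-1)^2}{x^2}\,dx
&=\frac{M_W^2}{2m^2}\int_1^\infty\Big(1+\frac3u+\frac3{u^2}+\frac1{u^3}\Big)k^2du\notag\\
&\le\frac{M_W^2}{2m^2}\Big(\pi+\frac{29}{12}\Big)I\le\Big(1+\frac{29}{12\pi}\Big)\eta^2 .
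\end{align}
We used the second inequality in (\ref{two}) for the first term and the first inequality for the other three. The term linear in $F-1$ is bounded with (\ref{Fbound}) and $x/(1+x)^2\le1/(1+x)$, after which its integral is elementary. Hence, at all energies,
\begin{equation}\label{uniform}
\frac{\sigma_{\rm qe}}{\sigma_\infty}\le1+\frac{4a\,\text{arccosh}(2m/M_W)}{\sqrt{1-M_W^2/4m^2}}+\Big(1+\frac{29}{12\pi}\Big)\eta^2<4.5 .
\end{equation}

At $E=100$~GeV we have $4.6<z<6.2$ for all $m\ge600$~GeV, and (\ref{band}) gives $\sigma_{\rm qe}>0.54\,\sigma_\infty$. Since the cross section is increasing,
\begin{equation}\label{range}
0.1\ \text{nb}<\sigma_{\rm qe}(E)<1\ \text{nb}\qquad\text{for all }E\ge100\ \text{GeV}.
\end{equation}

\section{The neutral-current and scalar exchanges}

Photon and $Z$ exchanges do not turn the electron into a neutrino, but they can take away its energy. The current $J^3=J^{12}$ has the tensor $W^\perp=W^B/2$ on both DM components. In the planar limit, (\ref{planar}) and (\ref{Fbound}) give
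\begin{equation}
\int d\nu\,W_2^\perp\le1-F^2\le\min(1,2ax).
\end{equation}
The charged-current factor $g^2/[2(Q^2+M_W^2)]$ is now replaced, for left-handed and right-handed electrons, by
\begin{equation}
g^2\left[\frac{s_W^2}{Q^2}+\frac{1/2-s_W^2}{Q^2+M_Z^2}\right]\quad\text{and}\quad
g^2s_W^2\left[\frac1{Q^2}-\frac1{Q^2+M_Z^2}\right].
\end{equation}
Neither exceeds $g^2/2Q^2$. Counting both helicities and using (\ref{bracket}), we get $d\sigma_{\rm NC}/dx\,d\nu\le\sigma_\infty W_2^\perp/x^2$.

The electron mass only lowers the coefficient of $W_1$, and it imposes $Q^2\ge m_e^2y^2$. The tensor $W^B$ involves isotriplet states with H-baryon number, whose masses are at least $2m$. Thus $\nu\ge3m/2$, and $x\ge x_0=(3m\,m_e/2EM_W)^2$. For either component, in the planar limit,
\begin{equation}\label{NC}
\sigma_{\rm NC}\le2a\,\sigma_\infty\left[1+\ln\frac1{2ax_0}\right].
\end{equation}
This is below $5.3\,\sigma_\infty$ up to $E=1$~PeV and grows only logarithmically beyond it.

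The reaction $e\chi\to\nu_eW^-\chi$ studied in Refs.~\refcite{B20,BK}, with $\chi=B^0$ or $\tilde\pi^0$, is of a different type. The target emits a virtual scalar of momentum $q$, which fuses with a $W$ emitted by the electron. We write its amplitude as $\mathcal G(Q^2)\mathcal M$. Here $\mathcal M$ is the amplitude of $eH^*\to\nu_eW^-$ with the standard Higgs coupling, and $\mathcal G$ collects the DM couplings, mixing factors and scalar propagators. If $\tilde\sigma$ is heavier than the Higgs boson, then at tree level $|\mathcal G|\le\lambda/(Q^2+m_H^2)$, where $\lambda$ is the sum of the moduli of the two residues.

Let $k$ and $k'$ be the lepton momenta. Put $\hat s=2k\cdot q$, $\mu^2=\hat s-Q^2$ and $K^2=2k\cdot k'$. Averaging over the electron spin and summing over $W$ polarizations gives
\begin{equation}
\overline{|\mathcal M|^2}=\frac{g^4}4\,\frac{M_W^2K^2+(\hat s-K^2)(\mu^2-M_W^2)}{(K^2+M_W^2)^2}
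\le\frac{g^4\hat s^2}{4(K^2+M_W^2)^2},
\end{equation}
because $M_W^2\le\mu^2\le\hat s$ and $K^2\le\hat s$. The two-body phase space is $dK^2/8\pi\hat s$. With the flux factor $2\hat s$, the subprocess cross section therefore obeys $\hat\sigma\le\sigma_\infty/4$.

The recoil phase space is $d\xi\,dQ^2/16\pi^2$, where $\xi=\hat s/2mE$ and $Q^2\ge m^2\xi^2/(1-\xi)\ge m^2\xi^2$. At any energy the scalar exchange thus gives
\begin{equation}\label{scalar}
\sigma_S=\int\frac{\xi\,d\xi\,dQ^2}{16\pi^2}\,\mathcal G^2\hat\sigma
\le\frac{\sigma_\infty}{64\pi^2}\int_0^1\frac{\lambda^2\xi\,d\xi}{m^2\xi^2+m_H^2}
=\frac{\sigma_\infty\lambda^2}{128\pi^2m^2}\ln\Big(1+\frac{m^2}{m_H^2}\Big).
\end{equation}
For $\lambda\le m\le1.2$~TeV this is below $0.8$~pb, or $0.4\%$ of $\sigma_\infty$. The channel can be the leading one for $B^0$ below its excitation threshold. To reach $\sigma_\infty$ in this mass range, however, it would need $\lambda>16\,m$.

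\section{The weakening of the cosmic electron spectrum}

The simplest estimate of the absorption is $c\sigma\rho\,t/m$, where $\rho$ is the DM density and $t$ is the propagation time. It cannot exclude an effect of clumps, since their density is unknown and a diffusing electron may cross one many times. We now derive a limit that needs no bound on $\rho$.

We use the standard description of high-energy electrons\cite{Syr}. They diffuse in unbounded space with a coefficient $D(E)$ and lose energy at a rate $b(E)$:
\begin{equation}
\partial_tn-D(E)\nabla^2n-\partial_E\left[b(E)\,n\right]+\Gamma(\mathbf r,E)\,n=S(\mathbf r,E,t).
\end{equation}
The positive functions $D$ and $b$, the source $S\ge0$ and the static halo density $\rho(\mathbf r)$ are arbitrary. The collision rate obeys $\Gamma\le c\sigma(E)\rho(\mathbf r)/m$, where $\sigma$ is the larger of the cross sections of the two components. Counting every collision as an absorption can only overestimate the weakening.

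Follow the electrons injected at $\mathbf r_s$ with a given energy. In the variable $\ell=\int D\,dt$, their spatial density satisfies
\begin{equation}
\partial_\ell P=\nabla^2P-VP,\qquad 0\le V=\frac\Gamma D\le\kappa\rho(\mathbf r),\qquad
\kappa=\frac cm\sup_{E'}\frac{\sigma(E')}{D(E')} .
\end{equation}
The supremum runs from the observed energy to the highest injected one. Without collisions $P=P_0=K_\ell(|\mathbf r-\mathbf r_s|)$, where $K_\ell(r)=(4\pi\ell)^{-3/2}e^{-r^2/4\ell}$. The maximum principle gives $0\le P\le P_0$, so Duhamel's formula implies
\begin{equation}\label{duhamel}
P_0-P\le\kappa\int d^3r'\rho(\mathbf r')\int_0^\ell d\ell'\,K_{\ell'}(r_1)K_{\ell-\ell'}(r_2),
\end{equation}
with $r_1=|\mathbf r'-\mathbf r_s|$ and $r_2=|\mathbf r-\mathbf r'|$. The Laplace transform of $K_\ell(r)$ with respect to $\ell$ is $e^{-r\sqrt p}/4\pi r$. Multiplying two such transforms shows that
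\begin{equation}
\int_0^\ell d\ell'\,K_{\ell'}(r_1)K_{\ell-\ell'}(r_2)=\frac1{4\pi}\Big(\frac1{r_1}+\frac1{r_2}\Big)K_\ell(r_1+r_2).
\end{equation}
By the triangle inequality, $K_\ell(r_1+r_2)\le P_0$. The remaining integrals in (\ref{duhamel}) are values of the gravitational potential of the halo, $\Phi(\mathbf r)=-G\int d^3r'\rho(\mathbf r')/|\mathbf r-\mathbf r'|$. That Newtonian potentials control heat kernels in three dimensions is known in mathematics\cite{BDS}.

The resulting bound on $1-P/P_0$ does not depend on the age of the electrons, so it survives the sum over sources. If $n_0$ is the spectrum without collisions, then at every energy and time
\begin{equation}\label{weak}
0\le1-\frac n{n_0}\le\frac{\kappa}{4\pi G}\Big(|\Phi(\mathbf r)|+\sup_{\rm sources}|\Phi(\mathbf r_s)|\Big).
\end{equation}
The constant is optimal. Take a bounded, localized $\rho$, one instantaneous source and constant $\sigma/D$. Then (\ref{duhamel}) is an equality to first order in $\kappa$, and $K_\ell(r_1+r_2)/P_0\to1$ as $\ell\to\infty$.

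Suppose that the escape speed is at most $v$ at the Sun and at the sources, so that $|\Phi|\le v^2/2$ there. Numerically, (\ref{weak}) becomes
\begin{equation}\label{number}
1-\frac n{n_0}\le7.3\times10^{-9}\;\frac{\sigma}{\sigma_\infty}\;\frac{600\ \text{GeV}}m\;
\frac{10^{28}\ \text{cm}^2/\text{s}}D\,\Big(\frac v{10^3\ \text{km/s}}\Big)^2 .
\end{equation}
The reference values are conservative. The local escape speed is 500--600~km/s, while the Galactic diffusion coefficient exceeds $10^{28}$~cm$^2$/s at GeV energies and grows as a power of energy\cite{SMP}.

For the reaction of Ref.~\refcite{B18} and any $N$, Eq.~(\ref{uniform}) limits the weakening to $3.3\times10^{-8}$. In the planar limit, the channels (\ref{ceiling}), (\ref{NC}) and (\ref{scalar}) with $\lambda\le m$ together have $\sigma<6.4\,\sigma_\infty$ up to 1~PeV. The logarithmic growth at higher energies is outweighed by the growth of $D$. These channels therefore weaken the spectrum by less than $5\times10^{-8}$. Even the formal substitution $v=c$ leaves both limits below $1\%$.

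The same reasoning limits neutrino production. Since $\int_0^\infty K_\ell(r)\,d\ell=1/4\pi r$, the probability that an electron is ever converted obeys
\begin{equation}
\int d\ell\int d^3r\,VP\le\frac{\kappa\,|\Phi(\mathbf r_s)|}{4\pi G}.
\end{equation}
For $\sigma\le\sigma_\infty$ and the reference values this is below $4\times10^{-9}$. Clumps can change where the neutrinos are produced, but they cannot raise the total yield above this limit.

\section{Conclusions}

The scattering of cosmic electrons off hypercolor DM can be bounded without solving the hypercolor dynamics. The $SO(5)$ symmetry ties the two components together in the sum rule (\ref{sumrule}). In the planar limit their inclusive charged-current cross sections share the optimal ceiling $2G_F^2M_W^2/\pi$, so the spectrum of excited states is not needed.

For any number of hypercolors, the quasielastic cross section rises with energy and is confined by precision data to the ranges (\ref{band}) and (\ref{range}). A better measurement of $\widehat W$, or a lattice calculation of $\Pi'(0)$, would narrow these ranges directly.

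The weakening of the spectrum is limited by the depth of the gravitational potential at the source and at the observer. With the cross sections found here, the burning out of high-energy electrons proposed in Ref.~\refcite{B18} is far too small to observe, in a smooth halo or a clumpy one. The inequality (\ref{weak}) applies equally to other DM candidates.

Three restrictions should be kept in mind. First, electroweak radiative corrections, which contain large logarithms at very high energies, are not included. Second, (\ref{weak}) assumes a static halo and spatially uniform diffusion and energy losses. Third, for $N=2$ the inclusive limits (\ref{ceiling}) and (\ref{NC}) are only the leading terms in $1/N$, because we have not bounded the doubly charged contribution to (\ref{sumrule}). The sum rule itself, all of Section 4, and the limits (\ref{scalar}) and (\ref{weak}) do not use this expansion. By (\ref{number}), any omitted process would need a cross section above $10^6\sigma_\infty$ to change the Galactic electron spectrum by one percent.

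\end{document}
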